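\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title{A ballistic phase for the vertex-reinforced random walk with sublinear weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
The vertex-reinforced random walk on $\Z$ jumps to a neighboring site with probability proportional to $w(k)$, where $k$ is the number of its past visits to that site. Volkov conjectured in 2006 that the walk is recurrent when $w(k)$ is of order $k^\alpha$ with $\alpha<1$. For $\alpha<1/2$, Chen and Kozma, and independently Singh, proved this under the additional assumption that $w$ is non-decreasing. We show that without this assumption the conjecture is false for every $\alpha\in(0,1/2)$, and that changing the single value $w(0)$ is enough. If $w(k)=k^\alpha$ for $k\geq1$, there is a finite $\lambda_c$ such that the walk is recurrent for $w(0)\leq\lambda_c$ and has a non-zero speed, of random sign, for $w(0)>\lambda_c$. In particular, it is never transient with zero speed. The transience is due to the reinforcement, since for $\alpha=0$ the walk is recurrent whatever the value of $w(0)$.
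\end{abstract}

\maketitle

\section{Introduction}

The vertex-reinforced random walk was introduced by Pemantle \cite{Pemantle}. On $\Z$, it is the following non-Markovian process. Let $w:\N=\{0,1,\dots\}\to(0,+\infty)$ be a weight function. We set $X_0=0$, we denote by $Z_n(x)=|\{0\leq t\leq n\,|\,X_t=x\}|$ the local time of the site $x$, and with $\F_n=\sigma(X_0,\dots,X_n)$ we require
\begin{equation}\label{eq_walk}
\PP(X_{n+1}=X_n\pm1\,|\,\F_n)=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))}.
\end{equation}
The walk is \emph{recurrent} if it visits every site infinitely often, and \emph{transient} if $|X_n|\to+\infty$.

For the linear weight $w(k)=k+1$, Pemantle and Volkov \cite{PV} proved that the range is finite, and Tarr\`es \cite{Tarres04} that the walk ends up on exactly five sites. Localization for other weights was studied by Basdevant, Schapira and Singh \cite{BSS,BSS2}. In \cite{Volkov}, Volkov considered weights of order $k^\alpha$, with no monotonicity assumption. He proved that for $\alpha<1$ the walk does not get stuck on a finite set, and conjectured that it is recurrent (see also the account in \cite{CK}).

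The published progress on this conjecture concerns the range $\alpha<1/2$. There, Schapira \cite{Schapira} proved that the walk is either almost surely recurrent or almost surely transient. He observed that one expects the first alternative, since reinforcement should make a walk more recurrent. Chen and Kozma \cite{CK} and Singh \cite{Singh} then proved recurrence for non-decreasing weights. We will use Singh's version: \emph{if $w$ is non-decreasing on $\N$ and $w(k)=o(k^\beta)$ for some $\beta<1/2$, the walk is almost surely recurrent.} Whether the second alternative of \cite{Schapira} ever occurs was left open.

We prove that it does. Throughout the paper we fix $\alpha\in(0,1/2)$, $A\geq1$ and $(w(k))_{k\geq1}$ such that
\begin{equation}\label{eq_hyp}
1=w(1)<w(2)\leq w(3)\leq\cdots\qquad\text{and}\qquad A^{-1}k^\alpha\leq w(k)\leq Ak^\alpha\ \text{ for all }k\geq1,
\end{equation}
the main example being $w(k)=k^\alpha$. The weight of the unvisited sites, $\lambda=w(0)>0$, is a free parameter.

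\begin{theorem}\label{thm_main}
There exists $\lambda_c\in[1,+\infty)$ with the following properties.
\begin{enumerate}
\item If $\lambda\leq\lambda_c$, the walk is almost surely recurrent.
\item If $\lambda>\lambda_c$, there exists a deterministic $v>0$ such that
\[
\PP\left(\frac{X_n}{n}\to v\right)=\PP\left(\frac{X_n}{n}\to-v\right)=\frac12 .
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm_main} disproves Volkov's conjecture, in its original form, for every $\alpha\in(0,1/2)$. It also shows that the monotonicity assumption of \cite{CK,Singh} cannot be dropped even at one point. Our counterexamples have $w(0)>w(1)$, so they say nothing on the conjecture restricted to non-decreasing weights. We also do not treat $\alpha\geq1/2$, and we do not compute $\lambda_c$.

An attraction towards unvisited sites is not enough by itself to cause transience. If $w(k)=1$ for all $k\geq1$, the process is a once-reinforced random walk, which is recurrent for every $\lambda$ by a theorem of Davis \cite{Davis}. It is thus the addition of reinforcement that makes the walk ballistic. For walks whose weights sit on the edges, it is known from the work of T\'oth \cite{Toth} that non-monotone weights can create a drift, given by an alternating sum of inverse weights. In that setting the edge local times form a Markov chain in the space variable. This Ray--Knight property fails for the walk \eqref{eq_walk}.

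Our use of mesoscopic steps draws on the work of Mar\^ech\'e and Mountford \cite{MM} on the self-repelling random walk with directed edges. They cut the trajectory at mesoscopic stopping times and study each piece through its local times, read from one edge to the next. The environment left by the past cannot be controlled at every step, so they keep track of which parts of $\Z$ are still ``clean'' and which are ``dirty''. A positive fraction of the steps can be controlled, and this gives a linear lower bound on the elapsed time, since the other steps contribute non-negative amounts. Our argument resembles this scheme, with two main differences. The Ray--Knight recursion is replaced by an inequality between neighboring edge local times. Moreover, the quantity that we bound from below is a martingale, so that a linear lower bound shows that the event on which it holds is very unlikely.

Several other ingredients are borrowed. The processes $Y^\pm$ of Section \ref{sec_notation} are those of Tarr\`es \cite{Tarres04}, and Proposition \ref{prop_ratio} is a pathwise form of the domino argument of Schapira \cite{Schapira}. Martingales built on the current resistances were used in \cite{Davis,CK,Singh} to prove recurrence. The regeneration structure is classical (see \cite{SZ}), and the monotone coupling of the appendix is a variant of the one in \cite{Tarres11,BSS}.

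Section \ref{sec_outline} describes the argument informally. In Section \ref{sec_conclusion} we deduce Theorem \ref{thm_main} from estimates established later. Section \ref{sec_notation} constructs the auxiliary random variables, and Section \ref{sec_bad} shows that they rarely take large values. Section \ref{sec_meso} contains the mesoscopic argument, which is the heart of the proof. Two routine lemmas are proven in the appendix.

\section{Outline of the proof}\label{sec_outline}

We say that a site is \emph{clean} at time $n$ if $Z_n(x)=1$, and \emph{dirty} if $Z_n(x)\geq2$. If a site remains clean forever, the walk regenerates there. Our main task is to show that the walk rarely makes a long interval entirely dirty.

\subsection{A fair game}
Give the edge $\{x,x+1\}$ the resistance $1/(w(Z_n(x))w(Z_n(x+1)))$. Suppose that we pay the current resistance of an edge when the walk crosses it to the right, and receive it when the walk crosses it to the left. This game is fair. On the positive half-line, the first crossing of an edge costs at most $1/\lambda$. After that its resistance can only decrease, so each further round trip brings a non-negative gain.

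When the walk returns to a clean site, the weight of that site goes from $1$ to $w(2)$, and the gain is strictly positive. It is bounded from below if the next site does not have a large local time. Because $\alpha<1/2$, this is true at most sites (Proposition \ref{prop_ratio}). Because $\alpha>0$, the fluctuations of the game on an interval of length $k$ are much smaller than $k$ (Lemma \ref{lem_martingale}).

\subsection{Mesoscopic steps}
Assume that the walk is transient, and consider a step in which it advances by $m$ sites, with $m$ large but fixed. Typically the balance of this step is $o(m)$, and the step leaves a number of clean sites of order $m$ behind it. We show that such steps cover almost all of a long interval. If the $k$ sites of this interval all become dirty, the returns to the clean sites bring a total gain of order $k$, which is very unlikely in a fair game.

This gives the moments of the regeneration times, hence a positive speed. The argument only uses a condition on the walk in a box of size $m$. This condition is open in $\lambda$ and holds when $\lambda$ is large. We deduce that $\lambda_c$ is finite and that the walk is recurrent at $\lambda_c$.

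\section{Proof of Theorem \ref{thm_main}}\label{sec_conclusion}

For $\lambda\leq1$, the walk is recurrent by Singh's theorem. \emph{From now on $\lambda\geq1$}, so that all the weights are at least $1$. The constants $c>0$ and $C<+\infty$ may change from line to line and may depend on $(w(k))_{k\geq1}$. They do not depend on $\lambda$ unless we say so.

We call $\{x,x+1\}$ the \emph{edge $x$}, and we set
\[
N_n(x)=1+|\{0\leq t<n\,|\,\{X_t,X_{t+1}\}=\{x,x+1\}\}|.
\]
Counting the arrivals at $x$ and the departures from $x$ gives
\begin{equation}\label{eq_ZN}
Z_n(x)\leq\tfrac12\left(N_n(x-1)+N_n(x)\right).
\end{equation}
Let $T_y=\inf\{n\geq0\,|\,X_n=y\}$ and $D=\inf\{n\geq1\,|\,X_n=0\}$. We define
\[
\PP^+=\PP(\cdot\,|\,X_1=1),\qquad q(\lambda)=\PP^+(D=+\infty),\qquad S_k=\min(D,T_{k+1})\ \text{ for }k\geq1.
\]
Note that $\PP^+\leq2\PP$. We denote by $\mathcal{E}_k$ the event that $S_k<+\infty$ and at least $k-1$ of the sites $1,\dots,k$ are dirty at time $S_k$. Finally, we set $\eta=\min(\frac{\alpha}{1-2\alpha},\frac12)$.

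We will use the following four results. The first is proven in Sections \ref{sec_notation} and \ref{sec_bad}, the second in Section \ref{sec_meso}, and the last two in the appendix.

\begin{proposition}\label{prop_ratio}
There exist non-negative random variables $\Gamma(x)$, $x\in\Z$, and a constant $C_1$ such that almost surely
\begin{equation}\label{eq_ratio}
|\ln N_n(x)-\ln N_n(x-1)|\leq\Gamma(x)\quad\text{for all }n\in\N,\ x\in\Z.
\end{equation}
Moreover, $\EE(\Gamma(x))\leq C_1$ for all $x$, and $\PP(\sum_{x=1}^k\Gamma(x)>C_1k)\leq2e^{-k}$ for all $k\geq1$.
\end{proposition}

\begin{proposition}\label{prop_dirty}
Say that a set $U\subset[1,+\infty)$ is \emph{regular} if there exist $c_U>0$ and $C_U<+\infty$ such that $\PP^+(\mathcal{E}_k)\leq C_Ue^{-c_Uk^\eta}$ for all $\lambda\in U$ and $k\geq1$.
\begin{enumerate}
\item If $q(\lambda_0)>0$, then $\lambda_0$ has a regular neighborhood in $[1,+\infty)$.
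\item There exists $\lambda_1<+\infty$ such that $[\lambda_1,+\infty)$ is regular.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem_q0}
If $q(\lambda)=0$, the walk is almost surely recurrent.
\end{lemma}

\begin{lemma}\label{lem_monotone}
The function $q$ is non-decreasing on $[1,+\infty)$.
\end{lemma}

We record some consequences of \eqref{eq_ratio}. Almost surely, either all the edges are crossed infinitely often or none is, so the walk is recurrent or transient. In particular its range is unbounded, $S_k$ is finite $\PP^+$-almost surely, and $X_n\to+\infty$ on $\{X_1=1,D=+\infty\}$. The law under $\PP^+$ of $(X_n)_{n\leq S_k}$ is thus carried by a countable set of finite paths. The probability of each of them is continuous in $\lambda$, so by Scheff\'e's lemma
\begin{equation}\label{eq_cont}
\text{the law of $(X_n)_{n\leq S_k}$ under $\PP^+$ is continuous in $\lambda$ for the total variation distance.}
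\end{equation}
Furthermore, if $y\geq1$ and $T_y<+\infty$, then $N_{T_y}(y-1)=2$, hence by \eqref{eq_ZN} and \eqref{eq_ratio}
\begin{equation}\label{eq_front}
Z_{T_y}(y-1)\leq1+e^{\Gamma(y-1)}.
\end{equation}
For $a\geq0$ we write $\bar w(a)=w(\lceil1+e^a\rceil)$. Since $\lambda\geq1$, we have
\begin{equation}\label{eq_step}
\PP(X_{T_y+1}=y+1\,|\,\F_{T_y})\geq\frac1{1+\bar w(a)}\quad\text{on }\{T_y<+\infty,\ Z_{T_y}(y-1)\leq1+e^a\}.
\end{equation}

\subsection{Regeneration}
Let $y\geq0$. On $\{T_y<+\infty,X_{T_y+1}=y+1\}$, at time $T_y+1$ the sites $y$ and $y+1$ are clean and the sites on their right are unvisited. This gives the following \emph{restart property}: on this event, conditionally on $\F_{T_y+1}$, the path $(X_{T_y+n}-y)_{n\geq0}$ stopped at its first return to $0$ has the law of $(X_n)_{n\leq D}$ under $\PP^+$.

We call $y\geq0$ a \emph{cut site} if $T_y<+\infty$ and $X_n>y$ for all $n>T_y$. When $q=q(\lambda)>0$, we set $\QQ=\PP^+(\cdot\,|\,D=+\infty)$. By the restart property, for any event $G\in\F_{T_y}$ contained in $\{T_y<+\infty\}$,
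\begin{equation}\label{eq_regen}
\PP\left(G,\ y\text{ is a cut site},\ (X_{T_y+n}-y)_{n\geq0}\in\cdot\,\right)=\PP(G,\ X_{T_y+1}=y+1)\,q\,\QQ(\cdot).
\end{equation}
Let $R$ be the smallest positive cut site, with $R=+\infty$ if there is none.

\begin{lemma}\label{lem_regen}
Assume $q>0$. Under $\QQ$, we have $\EE_\QQ(R)<+\infty$, and the pieces of trajectory between consecutive cut sites are i.i.d. Under $\PP$, almost surely $X$ or $-X$ has a cut site.
\end{lemma}

\begin{proof}
Under $\QQ$ the walk tends to $+\infty$, so a site $y\geq1$ is a cut site if and only if it is visited exactly once. Therefore, up to a $\PP^+$-null set, $\{D=+\infty,R=y\}$ is the intersection of $\{y\text{ is a cut site}\}$ and of
\[
\{T_y<D\text{ and the sites }1,\dots,y-1\text{ are dirty at time }T_y\}\in\F_{T_y}.
\]
By \eqref{eq_regen}, under $\QQ$ and given $R<+\infty$, the path $(X_{T_R+n}-R)_{n\geq0}$ has law $\QQ$ and is independent of $(X_n)_{n\leq T_R}$. The cut sites thus form a renewal process, which a priori may terminate.

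By Proposition \ref{prop_ratio}, we can choose $a$ so that $\PP^+(\Gamma(x)>a)\leq q/2$ for all $x$. Then \eqref{eq_regen}, \eqref{eq_step} and \eqref{eq_front} yield, for all $y\geq1$,
\[
\QQ(y\text{ is a cut site})=\PP^+(T_y<D,\ X_{T_y+1}=y+1)\geq\frac{q-q/2}{1+\bar w(a)}.
\]
The expected number of cut sites in $\{1,\dots,m\}$ therefore grows linearly with $m$, and the elementary renewal theorem gives $\EE_\QQ(R)<+\infty$.

Let $\mathcal{C}$ be the event that $X$ has a cut site. By Fatou's lemma, $\liminf_{y\to+\infty}\Gamma(y)<+\infty$ almost surely. On $\{\sup_nX_n=+\infty\}$, we deduce from \eqref{eq_front}, \eqref{eq_step} and \eqref{eq_regen} that $\PP(\mathcal{C}|\F_{T_y})$ does not tend to $0$ as $y\to+\infty$. By L\'evy's 0--1 law, $\mathcal{C}$ occurs almost surely on this event. As the range is unbounded, the last assertion follows by symmetry.
\end{proof}

\subsection{End of the proof}
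\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\Lambda=\{\lambda\geq1\,|\,q(\lambda)>0\}$. Under $\PP^+$, if $D<+\infty$ and $j=\max_{n\leq D}X_n$, then $S_j=D$ and the sites $1,\dots,j-1$ are dirty at time $D$, so $\mathcal{E}_j$ occurs. Hence, if $U$ is regular, for all $\lambda\in U$ and $k\geq2$,
\begin{equation}\label{eq_q}
q(\lambda)\geq\PP^+(T_k<D)-\sum_{j\geq k}C_Ue^{-c_Uj^\eta}.
\end{equation}

We first take $U=[\lambda_1,+\infty)$ and fix $k$ so that the sum in \eqref{eq_q} is at most $1/2$. Since $\PP^+(T_k<D)\geq(\frac{\lambda}{\lambda+1})^{k-1}$, we get $q(\lambda)>0$ for $\lambda$ large, so $\Lambda$ is not empty.

Now let $\lambda_0\in\Lambda$, let $U$ be a regular neighborhood of $\lambda_0$, and fix $k$ so that the sum in \eqref{eq_q} is at most $q(\lambda_0)/2$. The probability $\PP^+(T_k<D)$ is at least $q(\lambda_0)$ at $\lambda_0$, and it is continuous in $\lambda$ by \eqref{eq_cont}. Therefore $\Lambda$ is open in $[1,+\infty)$. In addition, $1\notin\Lambda$ by Singh's theorem. By Lemma \ref{lem_monotone}, we obtain $\Lambda=(\lambda_c,+\infty)$ for some $\lambda_c\in[1,+\infty)$. Lemma \ref{lem_q0} then gives part (1).

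Let $\lambda>\lambda_c$. Under $\QQ$, we have $T_R=1$ if $R=1$, while if $R=k+1$ with $k\geq1$, then $\mathcal{E}_k$ occurs and $T_R=S_k$. By the Cauchy--Schwarz inequality,
\[
\EE_\QQ(T_R)\leq1+\frac1q\sum_{k\geq1}\EE^+(S_k^2)^{1/2}\,\PP^+(\mathcal{E}_k)^{1/2}.
\]
This is finite by Proposition \ref{prop_dirty}, because $\EE^+(S_k^2)\leq Ck^C$ by Lemma \ref{lem_martingale} below. Between the visits to two consecutive cut sites, the walk stays between these sites. Lemma \ref{lem_regen} and the strong law of large numbers thus give, $\QQ$-almost surely,
\[
\frac{X_n}{n}\to v=\frac{\EE_\QQ(R)}{\EE_\QQ(T_R)}>0.
\]
By \eqref{eq_regen}, the same convergence holds $\PP$-almost surely on the event that $X$ has a cut site. Part (2) follows from the last assertion of Lemma \ref{lem_regen} and from symmetry.
\end{proof}

\section{Notation and auxiliary random variables}\label{sec_notation}

\subsection{Comparison of neighboring local times}
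For $x\in\Z$, we define
\[
Y_n^\pm(x)=\sum_{t=0}^{n-1}\frac{\one_{\{X_t=x,X_{t+1}=x\pm1\}}}{w(Z_t(x\pm1))},\qquad
\xi^\pm(x)=\sup_{n\geq0}\left(\tfrac13Y_n^\pm(x)-Y_n^\mp(x)\right)\geq0.
\]
Let $\theta=\alpha/(1-\alpha)$, which is smaller than $1$ since $\alpha<1/2$. We set $b=\ln(22A^2)$ and
\begin{equation}\label{eq_Gamma}
\Gamma^\pm(x)=2\sum_{j\geq0}\theta^j\left(b+\xi^\pm(x\pm j)\right),\qquad\Gamma(x)=\Gamma^+(x)+\Gamma^-(x).
\end{equation}

\begin{lemma}\label{lem_ratio}
These random variables satisfy \eqref{eq_ratio}.
\end{lemma}

\begin{proof}
We fix $n$ and drop it from the notation. Let $x\in\Z$ and $\hat N=\max(N(x),N(x+1))$. The walk has jumped at least $(N(x)-2)/2$ times from $x$ to $x+1$. At each of these jumps, except possibly the first, the local time of $x+1$ was between $1$ and $\hat N$ by \eqref{eq_ZN}. Therefore
\[
Y^+(x)\geq\frac{N(x)-4}{2A\hat N^\alpha}.
\]
The walk has jumped at most $N(x-1)$ times from $x$ to $x-1$, and at the $j$-th such jump the local time of $x-1$ was at least $j-1$. Therefore
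\[
Y^-(x)\leq1+A\sum_{j=1}^{N(x-1)}j^{-\alpha}\leq3AN(x-1)^{1-\alpha}.
\]
Since $Y^+(x)\leq3Y^-(x)+3\xi^+(x)$, we obtain
\[
N(x)\leq4+18A^2(1+\xi^+(x))N(x-1)^{1-\alpha}\hat N^\alpha\leq e^{b+\xi^+(x)}N(x-1)^{1-\alpha}\hat N^\alpha.
\]
Let $g(x)=\max(\ln N(x)-\ln N(x-1),0)$, so that $\ln\hat N=\ln N(x)+g(x+1)$. Taking logarithms and dividing by $1-\alpha\geq1/2$ gives
\[
g(x)\leq2(b+\xi^+(x))+\theta g(x+1).
\]
As $g(x)=0$ for $x$ large, iterating this inequality yields $g(x)\leq\Gamma^+(x)$. The mirror argument gives $\ln N(x-1)-\ln N(x)\leq\Gamma^-(x)$.
\end{proof}

\subsection{The martingales}
In this subsection we work under $\PP^+$. The resistance of the edge $y$ at time $t$ is
\[
\rho_t(y)=\frac{1}{w(Z_t(y))w(Z_t(y+1))}\leq1.
\]
For $y\geq0$, we set
\[
L_n(y)=\sum_{t=0}^{n-1}\rho_t(y)\one_{\{X_t=y+1,X_{t+1}=y\}},\qquad
B_n(y)=L_n(y)-\sum_{t=0}^{n-1}\rho_t(y)\one_{\{X_t=y,X_{t+1}=y+1\}}.
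\]
We call $B_n(y)$ the \emph{balance} of the edge $y$.

\begin{lemma}\label{lem_balance}
Let $y\geq1$ and $n\leq n'$.
\begin{enumerate}
\item $B_n(y)\geq-1$.
\item If $X_n>y$, then $B_{n'}(y)\geq B_n(y)$.
\item If $X_n>y$, if $y$ is clean at time $n$ and dirty at time $n'$, and if $\Gamma(y+1)\leq a$, then
\[
B_{n'}(y)\geq B_n(y)+\frac{1-1/w(2)}{\bar w(a)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The crossings of the edge $y$ alternate in direction, and the first one is to the right. After it, both endpoints have been visited, so $t\mapsto\rho_t(y)$ is non-increasing by \eqref{eq_hyp}. A crossing to the left and the next crossing to the right, if there is one, thus have a non-negative total contribution. This proves (1) and (2).

In case (3), the edge $y$ has been crossed exactly once at time $n$, and its second crossing starts at some time $t\in[n,n')$. We have $Z_t(y)=1$ and $N_t(y)=2$. By \eqref{eq_ZN} and \eqref{eq_ratio}, $z=Z_t(y+1)$ is at most $1+e^a$. The second crossing adds $1/w(z)$ to the balance, the third removes at most $1/(w(2)w(z))$, and the later ones are paired as before.
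\end{proof}

We fix $k\geq1$. For $x\in\{0,\dots,k-1\}$ and $n\geq1$, we define
\begin{equation}\label{eq_M}
M_n^x=L_{n\wedge S_k}(x)+\sum_{y=x+1}^kB_{n\wedge S_k}(y).
\end{equation}
Then $M_1^x=0$, and $M^x$ only changes at the times $t<S_k$ at which $X_t>x$. At such a time, let $\rho_-=\rho_t(X_t-1)$ and $\rho_+=\rho_t(X_t)$. By \eqref{eq_walk}, the increment of $M^x$ is $\rho_-$ with probability $\rho_+/(\rho_-+\rho_+)$ and $-\rho_+$ otherwise. Hence $M^x$ is a martingale, its increments are bounded by $1$, and the conditional variance of this increment is $\rho_-\rho_+$. We denote by $\langle M^x\rangle_n$ the sum of the conditional variances of the increments up to time $n$.

\section{Bad events}\label{sec_bad}

For $k\geq1$ and $u>0$, the bad events are
\[
\mathcal{B}_1(k)=\left\{\sum_{x=1}^k\Gamma(x)>C_1k\right\},\qquad
\mathcal{B}_2(k,u)=\left\{\exists\,x\in\{0,\dots,k-1\},\ \exists\,n\geq1,\ |M_n^x|\geq u\right\},
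\]
where $C_1=(4b+16)/(1-\theta)$.

\begin{proof}[Proof of Proposition \ref{prop_ratio}]
By Lemma \ref{lem_ratio}, only the bounds on $\Gamma$ remain to be proven. For $s\in[0,1]$, we have $e^{s/3}\leq1+(e^{1/3}-1)s$ and $e^{-s}\leq1-(1-e^{-1})s$. The increments of $Y^+(x)$ and $Y^-(x)$ belong to $[0,1]$, they are never both non-zero, and they have the same conditional expectation. Since $e^{1/3}-1<1-e^{-1}$, the process $\exp(\frac13Y_n^+(x)-Y_n^-(x))$ is a supermartingale.

Let $F\subset\Z$ be finite and let $u_x\geq0$ for $x\in F$. We stop the supermartingale of the site $x$ when it first exceeds $e^{u_x}$, and we take the product over $x\in F$. At most one factor changes at each step, so the product is a supermartingale. This implies
\[
\PP(\xi^+(x)>u_x\text{ for all }x\in F)\leq\exp\left(-\sum_{x\in F}u_x\right).
\]
In particular $\EE(\xi^+(x))\leq1$. The same holds for $\xi^-$, hence $\EE(\Gamma(x))\leq C_1$.

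Let $s_x\in[0,1/2]$ for $x\in\Z$. We write $e^{s\xi}=1+\int_0^{+\infty}se^{su}\one_{\{\xi>u\}}\mathrm{d}u$, expand the product over a finite set of sites, and use monotone convergence. We obtain
\[
\EE\left(\exp\left(\sum_xs_x\xi^+(x)\right)\right)\leq\prod_x\frac1{1-s_x}\leq\exp\left(2\sum_xs_x\right).
\]
We choose $s_x=\frac{1-\theta}2\sum_{y=1}^{k\wedge x}\theta^{x-y}$ for $x\geq1$ and $s_x=0$ otherwise. Then $\sum_xs_x=k/2$, so $\PP(\sum_xs_x\xi^+(x)>2k)\leq e^{-k}$. Outside this event, \eqref{eq_Gamma} gives
\[
\sum_{y=1}^k\Gamma^+(y)=\frac{2bk+4\sum_xs_x\xi^+(x)}{1-\theta}\leq\frac{C_1k}2.
\]
The same argument applies to $\Gamma^-$, therefore $\PP(\mathcal{B}_1(k))\leq2e^{-k}$.
\end{proof}

\begin{lemma}\label{lem_martingale}
For any $\varepsilon\in(0,1]$, there exist constants $c,C$ depending on $\varepsilon$ such that for all $k\geq1$ and $u\geq\varepsilon k$, we have $\PP^+(\mathcal{B}_2(k,u))\leq Ce^{-cu^\eta}$. Moreover, $\EE^+(S_k^2)\leq Ck^C$ for all $k\geq1$.
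\end{lemma}

\begin{proof}
Let $N_n^*=\max_yN_n(y)$. We first show that for $1\leq n\leq S_k$,
\begin{equation}\label{eq_Nstar}
\text{if }M_n^x<u\text{ for all }x\in\{0,\dots,k-1\},\text{ then }N_n^*\leq Cu^{1/(1-2\alpha)}.
\end{equation}
We may assume $N_n^*\geq3$. The maximum is then attained at an edge $x\in\{0,\dots,k-1\}$, which was crossed at least $(N_n^*-2)/2\geq N_n^*/6$ times to the left. At each of these crossings, both endpoints had a local time between $1$ and $N_n^*$. By \eqref{eq_M} and Lemma \ref{lem_balance}(1),
\[
\frac{(N_n^*)^{1-2\alpha}}{6A^2}\leq L_n(x)\leq M_n^x+k\leq(1+1/\varepsilon)u,
\]
which proves \eqref{eq_Nstar}.

We now bound the conditional variances. Let $1\leq t<S_k$, $y=X_t$ and $j=Z_t(y)$. Every visit to $y$ follows a visit to a neighbor of $y$, so one of the two neighbors has a local time at least $j/2$. All the weights are at least $1$, hence
\[
\rho_t(y-1)\rho_t(y)=\frac1{w(Z_t(y-1))\,w(j)^2\,w(Z_t(y+1))}\leq Cj^{-3\alpha}\leq Cj^{(1-\eta)(1-2\alpha)-1},
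\]
where we used $\eta(1-2\alpha)\leq\alpha$.

Let $\sigma$ be the first time at which some $|M^x|$ is at least $u$. If $\sigma$ is finite, then $2\leq\sigma\leq S_k$ and \eqref{eq_Nstar} applies at time $\sigma-1$. Summing the last bound over the $k$ sites and over $j\leq N_{\sigma-1}^*$, we get for every $x$
\[
\langle M^x\rangle_\sigma\leq Ck\,(N_{\sigma-1}^*)^{(1-\eta)(1-2\alpha)}\leq Cu^{2-\eta}.
\]
Freedman's inequality \cite{Freedman} states that a martingale $M$ starting from $0$, with increments bounded by $1$, satisfies
\[
\PP(\exists\,n,\ M_n\geq u\text{ and }\langle M\rangle_n\leq V)\leq\exp\left(-\frac{u^2}{2(u+V)}\right).
\]
Applying it to the $\pm M^x$ gives $\PP^+(\mathcal{B}_2(k,u))\leq2ke^{-cu^\eta}$. As $k\leq u/\varepsilon$, this proves the first assertion.

For the second one, we take $\varepsilon=1$. If $u\geq k$ and $\mathcal{B}_2(k,u)$ does not occur, then \eqref{eq_Nstar} yields $S_k\leq(k+1)N_{S_k}^*\leq Cu^{1+1/(1-2\alpha)}$. Integrating the resulting tail bound ends the proof.
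\end{proof}

\section{Mesoscopic steps and lower bound on the martingale}\label{sec_meso}

In this section we prove Proposition \ref{prop_dirty}. We work under $\PP^+$. Let $d\in(0,1/2]$, which will be a lower bound on the density of the clean sites left by a mesoscopic step. We define, in this order,
\begin{equation}\label{eq_constants}
a=\frac{4C_1}d,\qquad\delta=\frac{1-1/w(2)}{\bar w(a)},\qquad\varepsilon=\frac{\delta d}{24},\qquad a'=\frac{C_1}\varepsilon,\qquad\kappa=1+\bar w(a').
\end{equation}
These constants are positive, they do not depend on $\lambda$, and $\varepsilon\leq1/24$.

\begin{definition}\label{def_criterion}
Let $m\geq2$. We denote by $\mathcal{G}_m$ the event that the following three properties hold:
\begin{itemize}
\item $T_m<D$;
\item $\sum_{y=1}^{m-1}B_{T_m}(y)>-\varepsilon m$;
\item at least $dm$ of the sites $1,\dots,m-1$ are clean at time $T_m$.
\end{itemize}
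We set $H_m=m$ if $T_m<D$, and $H_m=1+\max_{n\leq D}X_n\leq m$ otherwise. We say that \emph{$\lambda$ satisfies the criterion $(d,m)$} if
\begin{equation}\label{eq_criterion}
\EE^+(H_m)+\kappa<(1+\varepsilon)\,m\,\PP^+(\mathcal{G}_m).
\end{equation}
\end{definition}

Both $\mathcal{G}_m$ and $H_m$ are determined by $(X_n)_{n\leq S_{m-1}}$. Since $H_m=m$ on $\mathcal{G}_m$, the criterion implies $\varepsilon m\geq1$.

\begin{proposition}\label{prop_criterion}
For any $d\in(0,1/2]$ and $m\geq2$, the set of the $\lambda\geq1$ which satisfy the criterion $(d,m)$ is regular.
\end{proposition}

\begin{proof}
Let $\lambda$ satisfy the criterion. We define sites $y_0=1<y_1<\cdots$ as follows. Suppose that $T_{y_i}<+\infty$.
\begin{itemize}
\item If the walk jumps to the left at time $T_{y_i}$, we set $y_{i+1}=y_i+1$.
\item If it jumps to the right, we set $y_{i+1}=y_i+H_m$, where $H_m$ is computed on the path $(X_{T_{y_i}+n}-y_i)_{n\geq0}$. If this path belongs to $\mathcal{G}_m$, we say that the step $i$ is \emph{good}.
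\end{itemize}
In both cases $y_{i+1}\leq y_i+m$, and $y_{i+1}$ is the leftmost unvisited site on the right of the origin just before $T_{y_{i+1}}$. The $T_{y_i}$ are stopping times, and the outcome of the step $i$ is known at time $T_{y_{i+1}}$.

We say that $y_i$ is \emph{light} if $Z_{T_{y_i}}(y_i-1)\leq1+e^{a'}$. We set
\[
V_i=y_{i+1}-y_i-(1+\varepsilon)m\one_{\{\text{step }i\text{ is good}\}},
\]
with two exceptions: $V_i=0$ if $y_i$ is not light and the walk jumps to the left at time $T_{y_i}$, and $V_j=0$ for all $j\geq i$ if $T_{y_i}=+\infty$.

Let $\pi$ be the conditional probability, given $\F_{T_{y_i}}$, of a jump to the right at time $T_{y_i}$. By the restart property and \eqref{eq_criterion}, on $\{T_{y_i}<+\infty\}$,
\[
\EE^+(V_i\,|\,\F_{T_{y_i}})\leq\one_{\{y_i\text{ is light}\}}-\pi\kappa.
\]
This is non-positive, because $\pi\geq1/\kappa$ when $y_i$ is light by \eqref{eq_step}. The partial sums of the $V_i$ thus form a supermartingale, and $|V_i|\leq m$. By the Azuma--Hoeffding maximal inequality, the event
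\[
\mathcal{B}_3(k)=\left\{\exists\,I\leq k,\ \sum_{i<I}V_i>\varepsilon k\right\}
\]
has probability at most $\exp(-\varepsilon^2k/(2m^2))$.

We are going to prove that for $k\geq8(m+2)/\varepsilon$, up to a null set,
\begin{equation}\label{eq_inclusion}
\mathcal{E}_k\subset\mathcal{B}_1(k)\cup\mathcal{B}_2(k,\varepsilon k)\cup\mathcal{B}_3(k).
\end{equation}
By Proposition \ref{prop_ratio} and Lemma \ref{lem_martingale}, this will give the required bound, with constants depending only on $d$ and $m$. We assume that $\mathcal{E}_k$ occurs and that $\mathcal{B}_1(k)$ and $\mathcal{B}_3(k)$ do not.

\emph{The good steps cover most of the interval.} On $\mathcal{E}_k$ we have $T_{k-1}\leq S_k$. Let $I=\max\{i\,|\,y_i\leq k-1\}$. Then $I\leq k$ and $y_I\geq k-m$, and the steps $i<I$ are completed by time $S_k$. Let $J$ be the number of good steps among them, so that $mJ\leq k$.

The site $y_0=1$ is light. By \eqref{eq_front}, any other $y_i$ that is not light satisfies $\Gamma(y_i-1)>a'$. Outside $\mathcal{B}_1(k)$, there are at most $C_1k/a'=\varepsilon k$ such indices $i<I$. Consequently
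\[
\varepsilon k\geq\sum_{i<I}V_i\geq(y_I-1)-(1+\varepsilon)mJ-\varepsilon k,
\]
hence
\begin{equation}\label{eq_cover}
mJ\geq k-m-1-3\varepsilon k\geq\frac{3k}4.
\end{equation}

\emph{The martingale is large.} For a good step $i<I$, we call $y_i+1,\dots,y_i+m-1$ its \emph{inner edges}. They belong to $\{1,\dots,k-2\}$, and distinct steps have disjoint sets of inner edges. By \eqref{eq_cover} and $J\leq k/m\leq\varepsilon k$, the number of edges of $\{1,\dots,k\}$ that are not inner edges is
\[
k-(m-1)J\leq m+1+4\varepsilon k.
\]
By Lemma \ref{lem_balance}(1), each of them has a balance at least $-1$ at time $S_k$.

At the end of a good step, the walk is on the right of its inner edges, and their total balance is larger than $-\varepsilon m$. By Lemma \ref{lem_balance}(2), none of their balances is smaller at time $S_k$. Furthermore, the good steps leave at least $dmJ\geq3dk/4$ clean sites $y$, for each of which the edge $y$ is an inner edge. On $\mathcal{E}_k$, all but at most one of these sites are dirty at time $S_k$. Outside $\mathcal{B}_1(k)$, at most $C_1k/a=dk/4$ of them satisfy $\Gamma(y+1)>a$. By Lemma \ref{lem_balance}(3), each of the remaining ones brings an additional gain of at least $\delta$.

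We add these contributions in \eqref{eq_M}. Since $\delta d=24\varepsilon$ and $\delta\leq1$, we obtain
\[
M_{S_k}^0\geq-(m+1+4\varepsilon k)-\varepsilon mJ+\delta\left(\frac{dk}2-1\right)\geq7\varepsilon k-m-2\geq\varepsilon k.
\]
Thus $\mathcal{B}_2(k,\varepsilon k)$ occurs, which proves \eqref{eq_inclusion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dirty}]
(1) We first work at $\lambda=\lambda_0$, with $q=q(\lambda_0)>0$. By Lemma \ref{lem_regen}, we can choose $d=1/(2\EE_\QQ(R))\in(0,1/2]$, which fixes the constants \eqref{eq_constants}. We let $m$ tend to $+\infty$.

Under $\QQ$, the number of cut sites in $\{1,\dots,m-1\}$ is almost surely equivalent to $2dm$, and these sites are clean at time $T_m$. On $\{T_m<D\}$, the sum $\sum_{y=1}^{m-1}B_{T_m}(y)$ is the value $M_{T_m}^0$ of the martingale \eqref{eq_M} for $k=m-1$. By Lemma \ref{lem_martingale}, the probability that this value is at most $-\varepsilon m$ tends to $0$. Therefore $\liminf_m\PP^+(\mathcal{G}_m)\geq q$.

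On the other hand, $H_m/m$ is at most $1$ and converges to $\one_{\{D=+\infty\}}$, so $\EE^+(H_m)/m\to q$. It follows that $\lambda_0$ satisfies the criterion $(d,m)$ for some $m$, which we now fix.

By \eqref{eq_cont}, $\EE^+(H_m)$ is continuous in $\lambda$. For a given finite path, the balances are continuous in $\lambda$, so the set of the $\lambda$ for which this path belongs to $\mathcal{G}_m$ is open. By Fatou's lemma, $\PP^+(\mathcal{G}_m)$ is lower semicontinuous in $\lambda$. The strict inequality \eqref{eq_criterion} therefore holds on a neighborhood of $\lambda_0$ in $[1,+\infty)$, which is regular by Proposition \ref{prop_criterion}.

(2) We take $d=1/2$ and fix $m\geq2$ with $\varepsilon m>\kappa$. With probability $(\frac\lambda{\lambda+1})^{m-1}$, we have $X_n=n$ for all $n\leq m$. In this case the sites $1,\dots,m-1$ are clean at time $T_m$ and $\sum_{y=1}^{m-1}B_{T_m}(y)=-(m-1)/\lambda$, so $\mathcal{G}_m$ occurs as soon as $\lambda\geq1/\varepsilon$. Hence $\PP^+(\mathcal{G}_m)\to1$ as $\lambda\to+\infty$. Since $H_m\leq m$, the criterion $(1/2,m)$ holds for all $\lambda$ large enough, and Proposition \ref{prop_criterion} concludes the proof.
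\end{proof}

\section*{Appendix}

We give here the proofs of the two lemmas that were postponed in Section \ref{sec_conclusion}.

\begin{proof}[Proof of Lemma \ref{lem_q0}]
By Proposition \ref{prop_ratio}, the walk is almost surely recurrent or transient. By symmetry, it is enough to show that $\PP(X_n\to+\infty)>0$ implies $q>0$. Under this assumption, there is a finite path $\gamma$ from $0$ to some $x\geq3$ such that, with positive probability, the walk follows $\gamma$ and then stays forever in $[3,+\infty)$.

Let $\gamma'$ consist of a step from $0$ to $1$, followed by the steps of $\gamma$ along the edges $y\geq1$, in their original order. This is a nearest-neighbor path from $0$ to $x$ which does not return to $0$. It visits each site of $[2,+\infty)$ as many times as $\gamma$. While the walk is in $[3,+\infty)$, its transitions depend only on the local times in $[2,+\infty)$. The conditional probability of staying forever in $[3,+\infty)$ is thus the same after $\gamma'$ as after $\gamma$. Every finite path has positive probability, so $q>0$.
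\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_monotone}]
Let $1\leq\lambda<\lambda'$, and let $U(x,j)$, $x,j\geq1$, be independent and uniform on $[0,1]$. We construct two walks $X$ and $X'$ with laws $\PP^+$ for the parameters $\lambda$ and $\lambda'$, up to their return times $D$ and $D'$. At its $j$-th visit to $x$, each walk jumps to the right if and only if $U(x,j)$ is smaller than its current probability of doing so. It is enough to prove that $D'<+\infty$ implies $D\leq D'$.

Assume $D'<+\infty$. For $x\geq0$, let $\sigma_x'$ be the word in the letters $\mathrm{L},\mathrm{R}$ which lists the directions of the jumps of $X'$ from $x$ before time $D'$. Let $\sigma_x$ be the corresponding word for $X$ before time $n$. We prove by induction on $n$, for $1\leq n\leq D$, the following property:
\begin{quote}
For all $x\geq0$, the word $\sigma_x$ is not longer than $\sigma_x'$, and each prefix of $\sigma_x$ contains at most as many letters $\mathrm{R}$ as the prefix of $\sigma_x'$ of the same length.
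\end{quote}
Summing the lengths over $x$ will give $D\leq D'$.

The property holds for $n=1$. Suppose that it holds for some $n<D$. Let $x=X_n\geq1$, and suppose that $\sigma_x$ contains $l$ letters $\mathrm{L}$ and $r$ letters $\mathrm{R}$. Then $\sigma_{x-1}$ contains $l+1$ letters $\mathrm{R}$, so $\sigma_{x-1}'$ contains at least $l+1$. Since $X'$ returns to $0$, the word $\sigma_x'$ contains at least $l+1$ letters $\mathrm{L}$. Its prefix of length $l+r$ contains at most $l$ of them, hence $\sigma_x'$ is strictly longer than $\sigma_x$.

If this prefix contains more than $r$ letters $\mathrm{R}$, the property holds at time $n+1$. Otherwise it contains exactly $l$ letters $\mathrm{L}$ and $r$ letters $\mathrm{R}$, and we compare the two walks at their $(l+r+1)$-th visit to $x$.
\begin{itemize}
\item For each walk, the local time of $x-1$ is the position of the $(l+1)$-th letter $\mathrm{R}$ in its word at $x-1$. It is at least $1$, and by the induction hypothesis it is at least as large for $X$ as for $X'$.
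\item If $r=0$, the site $x+1$ is unvisited, and it has weight $\lambda$ for $X$ and $\lambda'$ for $X'$. If $r\geq1$, the local time of $x+1$ is the position of the $r$-th letter $\mathrm{L}$ in the word at $x+1$. It is at least $1$, and at most as large for $X$ as for $X'$.
\end{itemize}
By \eqref{eq_hyp}, the probability of jumping to the right is at most as large for $X$ as for $X'$. Both walks use $U(x,l+r+1)$, so if $X$ jumps to the right then so does $X'$. The property therefore holds at time $n+1$.
\end{proof}

\end{document}
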